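# Warm anisotropic inflation to all orders in the shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warm inflation in a Bianchi type I universe is studied with the shear kept dynamical, for a bath with and without viscous pressure. We work at leading order in slow roll. For a dissipation coefficient $\Upsilon\propto T^c$ with $c\ge0$, the direction-dependent curvature spectrum is obtained as an explicit integral. It holds to all orders in the shear, with relative error $O(Q^{-1/2})$ at large dissipation ratio $Q$. On small scales it has a quadrupole that falls as $k^{-3}$, with a closed-form coefficient proportional to $Q^{3/2}$. For $c=0$ we give upper and lower bounds at finite $Q$, for any viscous pressure. Models with a constant ratio $\lambda=H_1/H_2$ of 1.5 or 2, previously reported to fit the Planck data, cannot inflate. For the same model parameters, a quadrupole below 0.03 requires $|\lambda-1|\lesssim10^{-7}$ at horizon crossing.

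## I. Introduction

Inflation explains the isotropy of the universe dynamically, because accelerated expansion dilutes any initial shear [1]. Fluctuations generated before the shear has gone can still carry a preferred direction, so their spectrum tests the onset of inflation.

In warm inflation the inflaton feeds a radiation bath through a friction coefficient $\Upsilon$, and thermal noise generates the fluctuations [2]. For $Q=\Upsilon/3H\gg1$ they freeze out inside the horizon, at physical wavenumber of order $\sqrt{\Upsilon H}$ [3]. If $\Upsilon\propto T^c$, they then grow as $a^{3c}$ until horizon crossing. This mode was found by Graham and Moss [4] and analysed further by Mirbabayi and Gruzinov [5]. The bath may also have a viscous pressure [6, 7]. All of these calculations assume an isotropic background.

Warm inflation in Bianchi I has been compared with observations through direction-independent spectral parameters [8–10]. Tirandari and Mohammadi [10] used the Hamilton–Jacobi formalism [11] with a constant ratio $\lambda$ of expansion rates. They concluded that $\lambda=1.5$ and $\lambda=2$ fit the Planck data, and that $\lambda$ hardly affects the perturbations. Backgrounds whose shear is sustained by a gauge field were found in Ref. [12]. None of these works computes the direction dependence of the thermal spectrum. The corresponding problem in cold inflation is well studied [13, 14], but there an adiabatic vacuum exists only for special Kasner exponents [14].

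Our aim is to compute the thermal spectrum for each wavevector, without expanding in the shear and with the growing mode included. The main result is Eqs. (24)–(26). It reverses the conclusion of Ref. [10]: strong dissipation makes the spectrum highly sensitive to anisotropy.

Section II introduces the metric. Section III derives the spectrum for an ideal bath and applies it to a Kasner phase followed by inflation. Section IV treats viscous pressure and the models of Ref. [10]. Section V concludes.

## II. Anisotropic metric

We take

$$
ds^2=-dt^2+\sum_{i=1}^3a_i^2(t)\,dx_i^2 ,\tag{1}
$$

and define $a=(a_1a_2a_3)^{1/3}$, $H_i=\dot a_i/a_i$, $H=\dot a/a$, $\sigma_i=H_i-H$ and $\sigma^2=\frac12\sum_i\sigma_i^2$. A homogeneous inflaton and a comoving fluid have isotropic stress, with or without bulk viscosity. The Einstein equations therefore include

$$
3H^2=\frac{\rho_\phi+\rho}{M_P^2}+\sigma^2,\qquad \frac{d}{dt}\left(a^3\sigma_i\right)=0 .\tag{2}
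$$

In the axisymmetric case put $\lambda=H_1/H_2$, so that $H_1-H_2=3H(\lambda-1)/(\lambda+2)$. If $\lambda\ne1$ is constant, Eq. (2) forces $H\propto a^{-3}$, that is, $-\dot H/H^2=3$. The ansatz of Ref. [10] thus admits no inflating solution with $\lambda\neq1$, for any potential, friction or bulk viscosity. The ratio $\lambda$ must depend on time.

When a constant potential dominates the matter, the anisotropic solution is the Kasner–de Sitter metric. We measure time in units of the final Hubble rate, $H_\infty=1$. Then

$$
a^3=2\sinh3t,\qquad a_i=a\,\tanh^{p_i-1/3}\frac{3t}{2},\qquad \sigma_i=\frac{3p_i-1}{\sinh3t},\tag{3}
$$

with $\sum p_i=\sum p_i^2=1$. A mode of comoving wavevector $\mathbf k$ has physical wavenumber $\omega$, where

$$
\omega^2=\sum_i k_i^2/a_i^2 .\tag{4}
$$

## III. Warm anisotropic inflationary model

### A. Generality

The inflaton and the radiation, with $\rho=3p\propto T^4$, obey [5, 7]

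$$
\Box\phi-V'=\Upsilon u^\mu\partial_\mu\phi-\xi,\qquad
\nabla^\mu T^{\rm rad}_{\mu\nu}=-(\Upsilon u^\mu\partial_\mu\phi-\xi)\,\partial_\nu\phi ,\tag{5}
$$

$$
\langle\xi_{\mathbf k}(t)\xi_{\mathbf k'}(t')\rangle=2\Upsilon Ta^{-3}(2\pi)^3\delta(\mathbf k+\mathbf k')\,\delta(t-t').\tag{6}
$$

Here $\Upsilon\propto T^c$ with $c\ge0$. We reserve $\Gamma$ for Euler's function. This description presumes a bath that is thermal and classical at $\omega\sim\sqrt{\Upsilon H}$.

Write $V=3M_P^2\mathcal H(\phi)^2$. The slow-roll Hamilton–Jacobi equations consistent with Eq. (2) are

$$
H^2=\mathcal H^2+\frac{\sigma^2}{3},\qquad
\dot\phi=-\frac{6M_P^2\mathcal H\mathcal H'}{3H+\Upsilon},\qquad
\frac{d\ln\sigma}{d\phi}=-\frac{3H}{\dot\phi}.\tag{7}
$$

As in Refs. [4, 5], we compute fluctuations at leading order in slow roll. Precisely, we take $V=3M_P^2H_\infty^2-F_0\phi$, neglect the $\phi$ dependence of $\Upsilon$, and let $M_P\to\infty$ at fixed $H_\infty,F_0,\Upsilon,T$. The matter then leaves the metric unperturbed, and the late-time curvature perturbation is $\mathcal R=-H\delta\phi/\dot\phi$. This limit does not require small shear.

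The derivation applies to any metric (1) satisfying

$$
|H_i-1|\le Ke^{-2t}\quad(t\ge t_0),\qquad a_ie^{-t}\to1 .\tag{8}
$$

Equation (3) satisfies this for every $t_0>0$. We put $Q=\Upsilon_\infty/3$ and

$$
\mathbf k=\sqrt{3Q}\,\boldsymbol\kappa,\qquad z=ke^{-t},\qquad x=\frac{z^2}{3Q}=\kappa^2e^{-2t}.
$$

We let $Q\to\infty$ with $c,K,t_0$ fixed and $\kappa$ in a compact subset of $(0,\infty)$. All constants $C$, and those implied by $O(\cdot)$, are independent of $Q$, of $t\geq t_0$ and of the direction of $\mathbf k$.

*Background.* Let $F=\Upsilon\dot\phi$. The steady state has $F_\infty=F_0Q/(1+Q)$ and $4\rho_\infty=F_\infty^2/\Upsilon_\infty$. With $\vartheta=T/T_\infty$, $U=\vartheta^{4+c}$ and $q=F/F_\infty$, the homogeneous part of Eq. (5) is

$$
\begin{aligned}
\dot U&=(4+c)(q^2-HU),\\
\dot q&=-\Big(\Upsilon+3H-c\frac{\dot\vartheta}{\vartheta}\Big)(q-1)+c\frac{\dot\vartheta}{\vartheta}+3(\vartheta^c-H).
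\end{aligned}\tag{9}
$$

We fix $\vartheta(t_0)>0$ and start the inflaton near its terminal velocity, $q(t_0)=1+O(1/Q)$.

As long as $|q-1|\le\frac12e^{-2(t-t_0)}$, the first equation keeps $U$ between positive constants and gives $U-1,\ \dot U=O(e^{-2t})$. Since $\Upsilon\ge Q/C$, the second then gives $q-1=O(e^{-2t}/Q)$ and $\dot q=O(e^{-2t})$. For large $Q$ this improves the assumed inequality, which therefore holds at all times. Hence

$$
H-1,\quad \vartheta-1,\quad \dot T/T,\quad \ell\equiv\dot F/F,\quad w\equiv\omega^2/\Upsilon,\quad \omega/z-1,\quad \dot\omega/\omega+1\ =\ O(x).\tag{10}
$$

Up to relative errors $O(1/Q)$, the temperature follows from

$$
\frac{d}{dt}(a\vartheta)^{4+c}=(4+c)\,a^{4+c}.\tag{11}
$$

*Fluctuations.* The linearized force on the fluid is a gradient, so irrotational flow stays irrotational even in the presence of shear. We take $T^{0}{}_i^{\,\rm rad}=\partial_i\Psi$. Equation (5) becomes

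$$
\begin{aligned}
\delta\ddot\phi+(3H+\Upsilon)\delta\dot\phi+\omega^2\delta\phi+(g/\dot\phi)\,\delta\rho&=\xi,\\
\delta\dot\rho+(4H-g)\delta\rho-\omega^2\Psi&=2F\delta\dot\phi-\dot\phi\,\xi,\\
\dot\Psi+3H\Psi+\tfrac13\delta\rho&=-F\delta\phi ,
\end{aligned}\tag{12}
$$

where

$$
g=\frac{c\Upsilon\dot\phi^2}{4\rho}=c\Big(H+\frac{\dot T}{T}\Big)=\frac{cq^2}{U}.
$$

Thus $g-c$ and $\dot g$ are also $O(x)$.

Define $I=A\,\delta\phi+(b/\Upsilon)\delta\dot\phi+(f\delta\rho+h\Psi)/F$, with coefficients that solve the adjoint system

$$
\begin{aligned}
\dot A&=wb+h, &\qquad \dot b&=\Upsilon(b-A-2f)+(3H+\dot\Upsilon/\Upsilon)\,b,\\
\dot f&=gb+(4H-g+\ell)f+h/3, & \dot h&=(3H+\ell)h-\omega^2f .
\end{aligned}\tag{13}
$$

Direct differentiation gives $\dot I=(b-f)\xi/\Upsilon$. We select the bounded solution with $A\to1$ and $h\to0$ as $t\to\infty$.

In the late-time limit of Eq. (12), the $(\delta\dot\phi,\delta\rho)$ block has trace $-(\Upsilon+7-c)$ and determinant $(4+c)\Upsilon+3(4-c)$. For large $Q$ these two variables therefore decay, while $\Psi$ stays bounded. So $I\to\delta\phi(\infty)$, and

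$$
\delta\phi(\infty)=I(t_0)+\int_{t_0}^\infty\frac{b-f}{\Upsilon}\,\xi\,dt .\tag{14}
$$

To estimate $b-f$, we separate the diffusive, acoustic and strongly damped parts of Eq. (13). Set

$$
Y=A-3f,\qquad \mu=h+3gA,\qquad r=b-A-2f .
$$

Without approximation,

$$
\begin{aligned}
\dot Y&=(w-3g)(Y+r)+(5w-12g-12H-3\ell)f,\\
\dot f&=(4H+g+\ell)f+\mu/3+gr,\\
\dot\mu&=-\omega^2f+(3H+3g+\ell)(\mu-3gA)+3\dot gA+3gwb,\\
\dot r&=\Upsilon r+(3H+\dot\Upsilon/\Upsilon-w)\,b-h-2\dot f .
\end{aligned}\tag{15}
$$

*Comparison solution.* Setting $r=0$ and dropping the $O(x)$ terms gives

$$
\dot A_0=h_0,\qquad \dot h_0=3h_0-z^2f_0,\qquad \dot f_0=(4+c)f_0+cA_0+h_0/3 .\tag{16}
$$

With $\theta=z\,d/dz$, this reduces to

$$
\theta(\theta+3)(\theta+2+c)A_0+\tfrac13z^2(\theta-3c)A_0=0 .
$$

The power series solution with $A_0=1$ at $z=0$ is

$$
A_0={}_1F_2\Big(-\frac{3c}{2};\frac52,2+\frac c2;-\frac{z^2}{12}\Big),\qquad
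f_0=-\frac{\theta(\theta+3)A_0}{z^2},\qquad \mu_0=(3c-\theta)A_0 .\tag{17}
$$

At large $z$ this function is the sum of an algebraic series starting at $z^{3c}$ and an oscillating part of amplitude $O(z^{-4-2c})$ [15]. The expansion can be differentiated termwise. For $z\ge1$ it gives

$$
\begin{gathered}
A_0=\mathcal T_cz^{3c}\,[1+O(z^{-2})],\qquad f_0,\ \mu_0=O(z^{3c-2}),\\
\mathcal T_c=\frac{12^{-3c/2}\,\Gamma(\frac52)\,\Gamma(2+\frac c2)}{\Gamma(\frac52+\frac{3c}2)\,\Gamma(2+2c)}>0 .
\end{gathered}\tag{18}
$$

The reduction to a third-order equation follows the isotropic treatment of Ref. [4]. The bath equation used there omits $2F\delta\dot\phi$, so its constant differs from ours.

*The region $z\le1$.* Here $x\le 1/3Q$. Let $\Delta(t)$ be the supremum over $[t,\infty)$ of $|A-A_0|+|f-f_0|+|h-h_0|+|r|$. Subtract Eq. (16) from the exact equations and integrate from $t=\infty$. The kernels for $r$, $f$ and $h$ decay at rates of order $Q$, $4+c$ and $3$, respectively. We obtain

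$$
|r|\le \frac{C(1+\Delta)}Q,\qquad |A-A_0|+|h-h_0|\le C\int_t^\infty z^2\Delta\,dt'+\frac{C(1+\Delta)}Q .
$$

The equation for $f$ bounds $|f-f_0|$ by a constant times the sum of these right-hand sides. Thus $\Delta\le C/Q+C\int_t^\infty z^2\Delta\,dt'$ for large $Q$, and Gronwall's inequality gives $\Delta=O(1/Q)$. Iterating the same integral equations gives existence and uniqueness of the bounded solution.

*The region $z\ge1$.* Put $\nu=\mu/(\sqrt3\,\omega)$ and $S=(f^2+\nu^2)^{1/2}$. By Eqs. (10) and (15),

$$
\begin{aligned}
\dot f&=\frac{\omega}{\sqrt3}\nu+[4+c+O(x)]f+O(|r|),\\
\dot\nu&=-\frac{\omega}{\sqrt3}f+[4+3c+O(x)]\nu+O\Big(\frac{|Y|+|f|+|r|}{z}\Big).
\end{aligned}
$$

The large terms rotate $(f,\nu)$ and drop out of $S$. Writing $\partial=-d/dt$, every solution of Eq. (15) satisfies

$$
\begin{aligned}
\partial|Y|&\le(3c+Cx)|Y|+C(S+|r|),\\
\partial S&\le(-4+Cx)S+C|r|+C(|Y|+S)/z,\\
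\partial|r|&\le-(Q/C)|r|+C|Y|+CzS .
\end{aligned}\tag{19}
$$

Define the norm $\mathcal N=|Y|+K_1S+K_2|r|/Q$, with $K_1\ge C/4$ and $K_2\ge C^2(1+K_1)$. The negative terms in Eq. (19) then absorb the $O(1)$ couplings. Since $z/Q=O(1/z)$, what remains is

$$
\partial\mathcal N\le[3c+C'(x+1/z)]\,\mathcal N .
$$

The integral of $x+1/z$ over this region is bounded independently of $Q$. Therefore

$$
\mathcal N(z)\le C\,(z/z')^{3c}\,\mathcal N(z'),\qquad z\ge z'\ge1 .\tag{20}
$$

Now compare $(Y,f,\mu,r)$ with $M\cdot(Y_0,f_0,\mu_0,0)$, where $Y_0=A_0-3f_0$ and

$$
M=\exp\Big[-\int_t^\infty(w-3g+3c)\,dt'\Big]=\Big(\frac{e^t}{a\vartheta}\Big)^{3c}\exp\Big[-\int_t^\infty w\,dt'\Big].\tag{21}
$$

This factor lies between positive constants, and $\dot M/M=O(x)$. It is chosen to cancel the term proportional to $Y_0$ in the first line of Eq. (15). By Eq. (18), the trial function satisfies the four equations up to these defects:

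- In the $Y$ and $f$ equations the defect is $O(xf_0)=O(z^{3c}/Q)$.
- In the $\mu$ equation it is $O(xz^{3c})$, which is $O(z^{3c+1}/Q)$ for $\nu$.
- In the $r$ equation it is $O(z^{3c})$, and it enters $\mathcal N$ with weight $1/Q$.

The total defect has norm $O(z^{3c+1}/Q)$. At $z=1$ the two functions differ by $O(1/Q)$. Duhamel's formula and Eq. (20) give

$$
|Y-MY_0|+|f-Mf_0|+\frac{|\mu-M\mu_0|}{z}\le Cz^{3c}\Big(\frac1Q+\int_1^z\frac{dz'}{Q}\Big)=O\Big(\frac{z^{3c+1}}Q\Big).\tag{22}
$$

In particular $|Y|+zS=O(z^{3c})$. The last line of Eq. (19) then gives $r=O(z^{3c}/Q)$. Since $b-f=Y+4f+r$,

$$
b-f=\mathcal T_c\Big(\frac{k}{a\vartheta}\Big)^{3c}e^{-\int_t^\infty w\,dt'}\,\big[1+O(z^{-2})+O(z/Q)\big].\tag{23}
$$

*The spectrum.* By Eqs. (6) and (14), the noise contributes $\int 2T(b-f)^2\,dt/(\Upsilon a^3)$ to the spectrum of $\delta\phi$. Up to bounded factors, the weight in this integral is $z^{2+6c}dz$ on $1\le z\le ke^{-t_0}$. The two errors in Eq. (23) therefore have relative sizes $O(Q^{-1})$ and $O(Q^{-1/2})$. The region $z\le1$ contributes a fraction $O(k^{-3-6c})$.

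We take the initial fluctuations to be independent of the later noise and at most of thermal size. This means that $\delta\phi$, $\delta\dot\phi/\omega$, $\delta\rho/F$ and $\omega\Psi/F$ have spectra $O(T_\infty/Q)$ at $t_0$. By Eq. (22), the coefficient of $\delta\phi$ in $I(t_0)$ has the form (23). The coefficients of the other three variables are smaller by $O(Q^{-1/2})$.

Let $P_0(\mathbf k)$ be the initial spectrum of $\delta\phi$. The dimensionless curvature spectrum is then

$$
\boxed{\ \mathcal P_{\mathcal R}(\mathbf k)=\mathcal P_{\rm iso}\;\mathcal G(\boldsymbol\kappa)\,\big[1+O(Q^{-1/2})\big]\ }\tag{24}
$$

where

$$
\mathcal G(\boldsymbol\kappa)=\frac{2\kappa^{3+6c}}{\Gamma(\frac32+3c)}\left[\int_{t_0}^\infty\frac{\vartheta^{1-c}}{a^3}\,W(t)\,dt+\frac{3QP_0}{2T_\infty}W(t_0)\right],\tag{25}
$$

$$
W(t)=(a\vartheta)^{-6c}\exp\Big[-\sum_i\kappa_i^2D_i(t)\Big],\qquad D_i(t)=2\int_t^\infty\frac{dt'}{\vartheta^c\,a_i^2}.\tag{26}
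$$

The normalization, in terms of late-time values and with $H$ restored, is

$$
\mathcal P_{\rm iso}=\frac{H^3T}{2\pi^2\dot\phi^2}\,\mathcal T_c^2\,\Gamma\Big(\frac32+3c\Big)(3Q)^{\frac12+3c}.\tag{27}
$$

In steady de Sitter expansion, with $t_0\to-\infty$, one finds $\mathcal G=1$. Equation (27) then reproduces the known amplitude for $c=0$ [3] and the known enhancement $Q^{3c}$ [4].

The two factors in $W$ have simple meanings. The exponential describes anisotropic diffusion. The prefactor shows that on a general background the growing mode follows the $c$-th power of the comoving entropy $a^3T^3$.

The noise term in Eq. (25) has two general properties.

1. Apart from $\kappa^{3+6c}$, it is a positive superposition of Gaussians, hence completely monotone in each $\kappa_i^2$. It has none of the periodic ringing found in the cold case [14].
2. If it is isotropic at even one wavenumber, the metric is isotropic for all $t\ge t_0$. Indeed, apply $(\partial/\partial\kappa_i^2-\partial/\partial\kappa_j^2)^2$, which acts at fixed $\kappa$. The result is the integral of $(D_i-D_j)^2$ against a positive weight. It vanishes only if $a_i\equiv a_j$.

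### B. Typical example for warm anisotropic inflation

We now use the metric (3). Equation (11) gives

$$
(a\vartheta)^{4+c}=u+(4+c)\int_0^ta^{4+c}\,dt',
$$

where $u\ge0$ measures the radiation not produced by friction. Every function in Eqs. (25) and (26) is now an explicit quadrature.

If $p_i>p_j$, then $a_i<a_j$ and $D_i>D_j$ at all times. At every wavenumber, the noise-generated power therefore decreases as $\mathbf k$ turns towards an axis of faster expansion.

The initial state can be removed. For $u=0$ we have $\vartheta\propto t^{1/(4+c)}$ near the singularity. The largest Kasner exponent, say $p_1$, is at least $2/3$, so

$$
D_1\propto t^{\,1-2p_1-c/(4+c)}\to\infty\qquad(t\to0).
$$

For every mode with $k_1\ne0$, $W$ vanishes faster than any power of $t$. The limit $t_0\to0$ of Eq. (25), taken after $Q\to\infty$, therefore exists. It is independent of $P_0$ whenever $QP_0$ grows at most as a power of $1/t_0$. This holds for all Kasner exponents, including those for which cold inflation has no adiabatic vacuum. It extends the loss of memory known in isotropic warm inflation [16].

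Next we expand the noise term at large $\kappa$, for any $u\ge0$. At late times,

$$
a=e^t[1+O(e^{-6t})],\qquad \frac{a_i}{a}=1-\frac{\sigma_i}{3}+O(e^{-6t}),\qquad \vartheta=1+O(e^{-4t}).
$$

Define $\sigma_{\hat k}=\sum_i\sigma_i\hat k_i^2$, and define the freeze-out time $t_F$ by $x=1$. Then

$$
\sum_i\kappa_i^2D_i=x+\frac4{15}\,\sigma_{\hat k}(t_F)\,x^{5/2}+O(x^3\kappa^{-4}).\tag{28}
$$

For $t\ge t_0$ the left side is at least $x/C$, which justifies expanding under the integral. The unperturbed weight is $x^{1/2+3c}e^{-x}dx/\Gamma(\frac32+3c)$. Hence

$$
\mathcal G=1-\alpha_c\,\frac{\sigma_{\hat k}(t_F)}{H}+O(\kappa^{-4}),\qquad
\alpha_c=\frac4{15}\,\frac{\Gamma(4+3c)}{\Gamma(\frac32+3c)} .\tag{29}
$$

The shear at $t_F$ exceeds its value at horizon crossing by $(3Q)^{3/2}$. In the axisymmetric case write $\mathcal G\simeq1+g_*(\hat k_1^2-\frac13)$, as in the usual quadrupole parametrization [17]. Then

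$$
\boxed{\ g_*(k)=-\alpha_c\,(3Q)^{3/2}\,\frac{H_1-H_2}{H}\bigg|_{k=aH}\ \propto\ k^{-3}\ }\tag{30}
$$

with $\alpha_0\simeq1.81$, $\alpha_1\simeq16.5$ and $\alpha_3\simeq113$. Temperature dependence of the friction increases the anisotropy, because the growing mode gives more weight to earlier noise.

## IV. Warm anisotropic inflationary model with viscous pressure

### A. Generality

Let the bath have a viscous pressure $\Pi$, and take $c=0$, as in Ref. [10]. The first line of Eq. (12) then decouples from the bath perturbations, and viscosity enters only through $T(t)$. The relation $\mathcal R=-H\delta\phi/\dot\phi$ still holds if the bath relaxes outside the horizon, as it does for a constant viscosity coefficient.

In this case the spectrum can be bounded at finite $Q$, even if the shear does not decay. We replace Eq. (8) by the following assumptions for $t\ge t_0$:

- $T$ is bounded, and $H>0$ tends to a positive constant $H_\infty$.
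- $\omega^2$ is integrable and tends to zero.
- $\omega\le\Upsilon/2$.

Now $f=h=0$ in Eq. (13), and $\Upsilon$ is constant. The ratio $\beta=b/A$ obeys

$$
\dot\beta=(\Upsilon+3H)\beta-\Upsilon-w\beta^2,\qquad \beta(\infty)=\frac{\Upsilon}{\Upsilon+3H_\infty},\qquad A=e^{-\int_t^\infty w\beta\,dt'}.\tag{31}
$$

Let $\bar H(t)$ and $\bar\omega(t)$ be the suprema of $H$ and $\omega$ over $[t,\infty)$, and put

$$
\beta_-(t)=\frac{\Upsilon}{\Upsilon+3\bar H},\qquad \beta_+(t)=1+\frac{4\bar\omega^2}{\Upsilon^2}\le2 .
$$

Fix $t$ and consider later times. For $0<\beta<\beta_-(t)$, Eq. (31) gives $\dot\beta<0$. At $\beta=\beta_+(t)$ it gives $\dot\beta>\Upsilon(\beta_+-1)-4\bar\omega^2/\Upsilon=0$. Going backwards from infinity, $\beta$ therefore cannot leave this interval, so $\beta_-(t)\le\beta(t)\le\beta_+(t)$.

The noise-generated inflaton spectrum is $P_\phi=\int 2T\beta^2A^2\,dt/(\Upsilon a^3)$. Consequently,

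$$
\int_{t_0}^\infty\frac{2T\beta_-^2}{\Upsilon a^3}\,e^{-2\int_t^\infty w\beta_+dt'}dt\ \le\ P_\phi(\mathbf k)\ \le\ \int_{t_0}^\infty\frac{2T\beta_+^2}{\Upsilon a^3}\,e^{-2\int_t^\infty w\beta_-dt'}dt .\tag{32}
$$

For $H=O(1)$ and $\omega^2=O(\Upsilon)$, both $\beta_\pm$ equal $1+O(1/Q)$. The noise term of Eqs. (24)–(26) with $c=0$ thus holds for any viscous pressure, with the smaller error $O(1/Q)$.

The constants here are modest. In the de Sitter limit $w=x$, $\beta_-\simeq1-1/Q$ and $\beta_+=1+4x/3Q$. The moments of the weight are $\langle x\rangle=3/2$ and $\langle x^2\rangle=15/4$. To first order in $1/Q$, the two bounds are $1-9/(2Q)$ and $1+11/(2Q)$ times the limiting spectrum.

### B. Typical example for warm anisotropic viscous inflation

Take the metric (3) and $\Pi=-3\zeta H$ with constant $\zeta\geq0$. The bath obeys

$$
\dot\rho+4H\rho=\Upsilon\dot\phi^2+9\zeta H^2 .
$$

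Viscosity raises $T_\infty$, but $\vartheta=1+O(e^{-4t})$ as before. Equations (28)–(30) are unchanged, with $\alpha_0=16/(5\sqrt\pi)$.

Reference [10] uses $\mathcal H\propto\phi^n$ and $\Upsilon\propto\phi^m$, with $n=1/2$, $m=3$ and $Q=2^{10}$ at $N=55$ e-folds before the end of inflation. For $\zeta=0$, Eqs. (7) and (27) give $\mathcal P_{\rm iso}\propto(\Upsilon^3\mathcal H/\mathcal H'^2)^{3/4}$, and so

$$
n_s=1-\frac34\,\frac{3m-n+2}{(m-n+2)N+n}\simeq0.968 .
$$

This is the value quoted there, but it describes only the isotropic factor. With or without viscosity, Eq. (30) gives

$$
g_*\simeq-3.1\times10^5\,(\lambda-1)\big|_{k=aH}.\tag{33}
$$

At this $Q$ the finite-$Q$ uncertainty in the nearly isotropic spectrum is about half a percent.

Kim and Komatsu found $g_*=0.002\pm0.016$ from Planck data for a scale-independent quadrupole [18]. Requiring $|g_*|\lesssim0.03$ at a given CMB wavenumber gives $|\lambda-1|\lesssim10^{-7}$ when that mode crosses the horizon. This number is indicative, since a $k^{-3}$ quadrupole needs its own likelihood analysis.

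Finally, suppose the constant-$\lambda$ metric of Ref. [10] is imposed as a fixed background despite Eq. (2), with constant $H_i$ and $T$. At strong dissipation, Eq. (32) gives

$$
P_\phi\simeq\frac{2T}{\Upsilon}\int dt\,\exp\left[-3Ht-\frac{k_1^2e^{-2H_1t}}{\Upsilon H_1}-\frac{k_\perp^2e^{-2H_2t}}{\Upsilon H_2}\right].\tag{34}
$$

Along a principal axis the scaling is exact for every $\Upsilon>0$. There $b$ depends only on $y=ke^{-H_it}/H_i$, through $b\propto y^{-s}J_s(y)$ with $s=(3H+\Upsilon)/2H_i$. The integral $\int e^{-3Ht}b^2dt$ converges over all times, and shifting $t$ shows that $P_\phi\propto k^{-3H/H_i}$. The spectral indices are therefore

$$
n_s^{\parallel}=3-\frac2\lambda,\qquad n_s^{\perp}=2-\lambda .\tag{35}
$$

They equal $5/3$ and $1/2$ for $\lambda=1.5$, and $2$ and $0$ for $\lambda=2$. Even as fixed backgrounds, these models give spectra far from both scale invariance and isotropy.

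## V. Discussion and Conclusions

We have obtained the scalar spectrum of strongly dissipative warm inflation in a Bianchi I universe for every direction and to all orders in the shear. The result includes the growing mode caused by temperature-dependent friction, and it comes with an error estimate. Applied to Kasner–de Sitter expansion, it gives a prediction independent of the initial state for generic modes, together with the closed-form quadrupole (30). The factor $Q^{3/2}$ in that quadrupole arises because thermal fluctuations record the shear at freeze-out, well before horizon crossing.

For temperature-independent friction, Eq. (32) bounds the spectrum at finite $Q$ for any viscous pressure. The isotropic tilt found in Ref. [10] survives, but the reported compatibility of $\lambda=1.5$ and $2$ with observation does not.

The results hold at leading order in slow roll and for the white noise (6). For $c>0$ we assumed an ideal, irrotational bath, and we did not evaluate the constant in the error term. For $c=3$ convergence is slow: the numerical isotropic spectrum of Ref. [5] reaches its asymptotic form only for $\Upsilon\gtrsim10^4H$. Viscosity combined with $c>0$, tensor modes and a dedicated fit to CMB data are not treated here.
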